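# Exact counting and ordering of the fermion level crossings on inflating baby-skyrmion branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dirac fermions coupled to a baby-skyrmion brane in six dimensions. For topological charge three, numerical work has shown a degenerate pair of levels and then a single level passing through zero mass, and these have been identified with the three generations. We prove this pattern for every charge $N$, every Hubble parameter and every monotone hedgehog profile, under a slope condition on the extra space. Exactly $N$ levels reach zero as the Yukawa coupling grows. Each does so once and from above, in order of decreasing absolute grandspin. The slope condition can be dropped if and only if the grandspin satisfies $|K|\le N/4$; otherwise there are backgrounds with three crossings in one sector. We also obtain a sharp lower bound on the critical couplings, and show that the spectrum of the inflating brane is purely discrete. The counting theorem covers the ordinary planar baby skyrmion as well.

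## I. Introduction

In models with extra dimensions, the observed particles may be modes trapped on a brane [1]. When the brane is a soliton of codimension two, its winding number is a natural candidate for the number of fermion generations [2].

Kodama, Kokubu and Sawado realized this idea with a baby skyrmion [3], using the level crossing picture of Kahana and Ripka [4]. Inflating versions of the brane were constructed in [5], and Delsate and Sawado computed their fermion spectrum for charge three [6]. As the Yukawa coupling increases, they found that two degenerate levels of grandspin $K=\pm1$ dive through zero, followed by one level with $K=0$. Crossings on planar baby skyrmions were studied numerically in [7,8].

Less is known analytically. The induced fermion number equals the topological charge [9], and a recent treatment of the three dimensional analogue is given in [10]. Such arguments fix only the *net* number of crossings. They do not exclude further crossings in opposite directions, and they say nothing about the order. For the planar operator, Funakawa, Okumura and Ueda proved a sufficient condition for a bound state to exist, and a condition excluding zero modes at large coupling [11]. Comparison theorems for Dirac eigenvalues [12] need a perturbation of definite sign, whereas the Yukawa term has both signs.

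Here we determine all the crossings, for arbitrary $N$. We reduce the zero mode problem to a $2\times2$ matrix Riccati equation and find inequalities preserved by its flow. A zero mode then occurs precisely when a Perron–Frobenius eigenvalue equals one, and we show that this eigenvalue increases with both the coupling and $|K|$. The Riccati reduction, the comparison principle and the Perron–Frobenius theorem are classical [13,14]. To our knowledge, the preserved inequalities and the resulting theorem are new. A counterexample shows that the theorem does not follow from topology alone.

Section II specifies the backgrounds. Section III formulates the fermion problem and proves the theorem. Section IV discusses the Hubble parameter, and Sec. V is a summary. The Riccati inequalities and the extremal examples are given in two appendices.

## II. The gravitating baby-Skyrme model in six dimensions

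### A. The model

We use the Einstein–baby-Skyrme model and the reduced units of [6]. The metric and the scalar triplet are

$$
ds^2=M^2(r)\left[(dx^0)^2-e^{2Hx^0}d\vec x^{\,2}\right]-dr^2-L^2(r)\,d\theta^2,
$$

$$
\boldsymbol n=(\sin f\cos N\theta,\ \sin f\sin N\theta,\ \cos f),\qquad N\ge1 . \tag{2.1}
$$

The parameters are the gravitational coupling $\alpha$, the bulk cosmological constant $\beta$, the strength $\mu$ of the potential $1+\cos f$, and $\gamma=H^2$. The angular Einstein equation is

$$
(M^4L')'=-\alpha M^4L\left[\frac{N^2\sin^2f}{L^2}\Big(1+\frac34f'^2\Big)+\frac{\beta+\mu(1+\cos f)}{2}\right]. \tag{2.2}
$$

As in [6], the fermions do not react on the background.

### B. Boundary conditions and the class of backgrounds

The proofs use only the following properties.

**(B1)** $M,L,f$ are smooth, with $M>0$, $L(0)=0$, $L'(0)=1$ and $L>0$ for $r>0$. The profile rises from $f(0)=0$ to $f(\infty)=\pi$, with $f'>0$ for $r>0$.

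**(B2)** At large $r$, $M$ and $L$ are bounded below by positive constants and grow at most linearly. The function $L\sin f$ is bounded, and $f'$, $M'/M$, $L'/L^2$ tend to zero.

This class contains the inflating branes with $\beta=0$ and a monotone profile, for which $M$ grows linearly and $L$ tends to a constant. It also contains the plane, $M=1$ and $L=r$.

Let $r_0$ be the radius where $f=\pi/2$. Part of the theorem needs the *slope condition*

$$
(L\sin f)'\ge-\sin f\quad(r<r_0),\qquad (L\sin f)'\le\sin f\quad(r>r_0). \tag{2.3}
$$

It holds whenever $|L'|\le1$, and so in particular on the plane. For $\alpha,\beta,\mu\ge0$ and $M(0)=1$, Eq. (2.2) gives $L'\le M^{-4}$. A self-gravitating solution therefore satisfies (2.3) if $L'\ge-1$ inside $r_0$ and $M\ge1$ outside.

## III. Massive fermions

### A. Basic formalism

The fermion is an isospin doublet with Yukawa term $m\bar\Psi\,\boldsymbol\tau\cdot\boldsymbol n\,\Psi$, where $m>0$. Its four dimensional masses $w$ are the eigenvalues of [3,6]

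$$
\mathcal H=M\begin{pmatrix} m\,\boldsymbol\tau\cdot\boldsymbol n&-e^{-i\theta}\big(\partial_r-\frac iL\partial_\theta\big)\\[2pt] e^{i\theta}\big(\partial_r+\frac iL\partial_\theta\big)&-m\,\boldsymbol\tau\cdot\boldsymbol n\end{pmatrix}. \tag{3.1}
$$

This operator commutes with the grandspin, whose eigenvalues are $K\in\mathbb Z+\frac{N+1}{2}$. Exactly $N$ of them satisfy $|K|<N/2$.

Let $t=\int dr/L$, write a dot for $d/dt$, and set

$$
a=\tfrac N2-K,\qquad b=\tfrac N2+K,\qquad c=\cos f,\qquad s=\sin f,
$$

$$
\nu=mL,\qquad p=\nu c,\qquad q=\nu s,\qquad \epsilon=wL/M .
$$

In the sector $K$ we write the spinor as

$$
e^{-t/2}\left(z_1e^{-i(a+\frac12)\theta},\ -v_2e^{i(b-\frac12)\theta},\ v_1e^{-i(a-\frac12)\theta},\ z_2e^{i(b+\frac12)\theta}\right)^T .
$$

The eigenproblem for the radial operator $\mathcal H_K$ becomes a real system for $u=(v,z)$:

$$
\dot v=Wv+(p-\epsilon)z,\qquad \dot z=-Wz+(p+\epsilon)v, \tag{3.2}
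$$

$$
W=\Delta-q\tau_1,\qquad \Delta=\mathrm{diag}(a,b).
$$

The norm inherited from the six dimensional action is $\|u\|^2=\int|u|^2\,dr/M$. Exchanging the indices 1 and 2 sends $K$ to $-K$, so we take $K\ge0$ in the proofs.

### B. Asymptotics

At $w=0$, Eq. (3.2) reads $u'=\mathcal Au$, with

$$
\mathcal A=\frac1L\begin{pmatrix}W&p\\p&-W\end{pmatrix}.
$$

The origin is a regular singular point with exponents $\pm a,\pm b$. Since $|a|,|b|\ge\frac12$, only the two solutions that vanish there are normalizable. At large $r$, the matrix $\mathcal A$ is symmetric and bounded, with $\mathcal A^2\ge m^2c^2$ and $\mathcal A'\to0$.

The system thus has an exponential dichotomy at each end [15], in $t$ at the origin and in $r$ at infinity. That is, a two dimensional plane of solutions decays exponentially and all other solutions grow. These planes depend smoothly on $m$, on small $w$, and on $K$ regarded as a real parameter with $|K|<N/2$. Their parameter derivatives are bounded. A zero mode is a solution lying in both planes.

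Put $dy=dr/M$. For $u$ of compact support, integration by parts gives

$$
\|\mathcal H_Ku\|^2=\int\Big[|\partial_yu|^2+M^2\,u\cdot\Big(\mathcal A^2+\mathcal A'+\frac{M'}{M}\mathcal A\Big)u\Big]dy . \tag{3.3}
$$

The matrix in the second term is at least $m^2-o(1)$ at large $r$. The essential spectrum is determined by this region, because the operator is elliptic and the origin is a smooth point. Hence zero is never in the essential spectrum. If $M\to\infty$, each $\mathcal H_K$ has purely discrete spectrum.

### C. Riccati type equation

Take $w=0$ and $0\le K<N/2$, and let $t_0=t(r_0)$. On the inner half $t<t_0$ we have $p>0$. The relation $z=Sv$, with $S$ symmetric, is preserved by (3.2) when

$$
\dot S=\nu F-\Delta S-S\Delta,\qquad F:=c(1-S^2)+s(\tau_1S+S\tau_1). \tag{3.4}
$$

We write

$$
S=\begin{pmatrix}A&B\\B&C\end{pmatrix},\qquad T=A+C,\qquad D=A-C,\qquad \xi=s-cB .
$$

Consider first the solution with $S(t_1)=0$. It is positive definite for $t_1<t\le t_0$, because

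$$
\frac{d}{dt}(v\cdot z)=p|u|^2. \tag{3.5}
$$

It cannot blow up, since the quadratic term in (3.4) is negative. The difference of two solutions obeys a linear equation that preserves positivity, so $S(t)$ increases as $t_1$ decreases. Appendix A gives $C\le A\le1/c$, and therefore $S$ converges as $t_1\to-\infty$. From now on $S$ denotes this limit. Its graph is the decaying plane at the origin, because $\dot v=(\Delta+o(1))v$ there.

The substitution

$$
(t,v,z,f)\to(-t,z,v,\pi-f) \tag{3.6}
$$

turns the outer half into a problem of the same form, and interchanges the two parts of (2.3). It yields a matrix $\tilde S$ and a plane $v=\tilde Sz$. By (3.5), solutions in this plane have $\int^\infty|u|^2dr<\infty$, so it is the decaying plane at infinity. Every inequality below for $S$ also holds for $\tilde S$.

**Lemma 1.**

(a) For $t\le t_0$,

$$
0<\det S<1,\qquad B>0,\qquad \xi>0,\qquad cA\le1,\qquad D\ge0,
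$$

and $D>0$ if $K>0$.

(b) If $K\le N/4$, or if (2.3) holds, then all entries of $F$ are nonnegative and $F_{12}>0$.

The proof is in Appendix A.

The two planes intersect if and only if $\tilde SS$, evaluated at $t_0$, has the eigenvalue 1. This matrix has positive entries and determinant in $(0,1)$. Its largest eigenvalue $\lambda(m,K)$ is therefore simple, with a positive eigenvector, and its other eigenvalue lies in $(0,1)$. Consequently

$$
\mathcal H_K\ \text{has a zero mode}\iff\lambda(m,K)=1, \tag{3.7}
$$

and the zero mode is nondegenerate.

Let $v$ be the positive eigenvector and $z=Sv$, so that $\tilde Sz=\lambda v$. Continue $(v,z)$ into the inner half as a solution of (3.2). There $\dot v=(W+pS)v$, and the off-diagonal entries of $W+pS$ equal $-\nu\xi<0$. So $v$ stays positive as $t$ decreases, and so does $z=Sv$. The same holds for the continuation of $(\lambda v,z)$ into the outer half.

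**Lemma 2.** For $K>0$ we have $\partial_K\lambda>0$. Under the hypothesis of Lemma 1(b) we also have $\partial_m\lambda>0$.

*Proof.* The left eigenvector of $\tilde SS$ is $z$. For either parameter, at $t_0$,

$$
(v\cdot z)\,\partial\lambda=\lambda\,v\cdot(\partial S)v+z\cdot(\partial\tilde S)z .
$$

By (3.6), it suffices to show that the first term is positive. Differentiate (3.4) with respect to the parameter and use $\dot v=(W+pS)v$. The terms containing $\partial S$ form a total derivative, and we obtain

$$
v\cdot(\partial_mS)v\big|_{t_0}=\int_{-\infty}^{t_0}L\,v\cdot Fv\,dt,\qquad
v\cdot(\partial_KS)v\big|_{t_0}=2\int_{-\infty}^{t_0}J\,dt, \tag{3.8}
$$

where $J=v_1z_1-v_2z_2=Av_1^2-Cv_2^2$. The first integral is positive by Lemma 1(b).

It remains to show that $J>0$ when $K>0$. From $A^2\ge AC>B^2$ we have $A>B$. Hence $v_1\ge v_2\ge0$ implies

$$
(Sv)_1-(Sv)_2=(A-B)v_1-(C-B)v_2\ge Dv_2\ge0 .
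$$

Both $S$ and $\tilde S$ thus preserve the cone $v_1\ge v_2\ge0$. The eigenvector $v$ and its image $z$ lie in this cone, so $J(t_0)>0$.

Equation (3.2) gives

$$
\dot J=p(v_1^2+z_1^2-v_2^2-z_2^2)+2q(v_1z_2-v_2z_1).
$$

Suppose that $J=0$ at some $t<t_0$, and put $\rho=\sqrt{A/C}>1$ and $\zeta=B+\sqrt{AC}$. At that point $v_2=\rho v_1$, $z_2=\zeta v_1$ and $z_1=\rho\zeta v_1$. Therefore

$$
\dot J=-\frac{\nu}{c}\,v_1^2(\rho^2-1)\Big[1-\big(c\sqrt{AC}-\xi\big)^2\Big]<0,
$$

since $c\sqrt{AC}$ and $\xi$ both lie in $(0,1)$. But $\dot J\ge0$ at the last zero of $J$ before $t_0$. Hence $J$ has no zero. ∎

### D. Spectral flow

Define

$$
m_-(K)=\frac{\sqrt{N^2-4K^2}}{2\sup(L\sin f)},\qquad m_+=\frac12\sup\Big(f'+\frac{N\sin f}{L}\Big). \tag{3.9}
$$

**Theorem.** Let the background satisfy (B1) and (B2).

1. If $|K|>N/2$, there is no zero mode for any $m$. Every eigenvalue obeys $|w|\ge(|K|-\frac N2)\inf(M/L)$.
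2. If $|K|<N/2$, there is a zero mode for some $m$. Every zero mode is nondegenerate, has four radial components without nodes, and occurs in the interval $m_-(K)<m<m_+$.
3. Suppose that $|K|\le N/4$, or that $|K|<N/2$ and (2.3) holds. Then there is exactly one such coupling $m_K$, and $dw/dm<0$ there.
4. Under (2.3), $m_K=m_{-K}$ is strictly decreasing in $|K|$. Without (2.3), the same ordering holds for the first crossings of the sectors, and also for their last crossings.
5. For every allowed $K$ with $N/4<|K|<N/2$, there is a background obeying (B1) and (B2) on which that sector has zero modes at three or more couplings. The constant in $m_-(K)$ is optimal for every $|K|<N/2$.

*Proof of 1.* Here $a<0$, and (3.2) gives

$$
\frac12\frac d{dt}\big(z_1^2+v_2^2-v_1^2-z_2^2\big)=|a|(v_1^2+z_1^2)+b(v_2^2+z_2^2)+2\epsilon J .
$$

An eigenfunction vanishes at the origin. It also tends to zero along a sequence $r\to\infty$, because $\int dr/M$ diverges. Integrating and using $2|J|\le|u|^2$, we find $|a|\int|u|^2dt\le\int|\epsilon||u|^2dt$. Both claims follow.

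*Proof of 2.* Nondegeneracy and the absence of nodes were shown in Sec. III C. For the lower bound we use

$$
\frac12\frac d{dt}\big(|v|^2-|z|^2\big)=v\cdot Wv+z\cdot Wz-2\epsilon\,v\cdot z . \tag{3.10}
$$

If $m\le m_-(K)$, then $q^2\le ab$. So $W\ge0$ everywhere, and $W>0$ near the origin. At $w=0$ this gives $|Sv|<|v|$ and $|\tilde Sz|\le|z|$ at $t_0$. Hence $\lambda<1$.

For the upper bound, let $Q=c\,v\cdot z+s(z_1z_2-v_1v_2)$. At $w=0$,

$$
\dot Q=\nu|u|^2-Ns(v_1v_2+z_1z_2)+\dot f\big[c(z_1z_2-v_1v_2)-s\,v\cdot z\big]
\ \ge\ \Big(\nu-\frac{Ns+\dot f}{2}\Big)|u|^2 .
$$

If $m\ge m_+$, the right side is nonnegative, and it is positive at large $r$. So $Q\ge0$ on the inner plane and $Q<0$ on the outer plane, away from $u=0$. At $t_0$ we have $Q=z_1z_2-v_1v_2$. Applying these inequalities to $(v,z)$ and $(\lambda v,z)$ gives

$$
v_1v_2\le z_1z_2<\lambda^2v_1v_2,
$$

so $\lambda>1$. By continuity and (3.7), a zero mode exists, and all zero modes lie between the two bounds.

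*Proof of 3.* By Lemma 2, $\lambda$ is strictly increasing in $m$, so it equals 1 exactly once. There, zero is a simple isolated eigenvalue, and the Hellmann–Feynman formula gives

$$
\|u\|^2\frac{dw}{dm}=-\int\big[c(|v|^2-|z|^2)+2s\,v\cdot\tau_1z\big]dr .
$$

The integrand equals $v\cdot Fv$ on the inner half and $z\cdot\tilde Fz$ on the outer half. Both are positive by Lemma 1(b).

*Proof of 4.* Let $0\le K<K'<N/2$. By Lemma 2, $\lambda(m,K')>\lambda(m,K)$ for all $m$. At the first crossing of sector $K$ we have $\lambda(m,K')>1$, so sector $K'$ has already crossed. At the last crossing of sector $K'$ we have $\lambda(m,K)<1$, so sector $K$ crosses later.

Part 5 is proved in Appendix B. ∎

Under (2.3), the full operator therefore has exactly $N$ crossings, all downward. They occur in degenerate pairs, beginning with $K=\pm(N-1)/2$. For odd $N$, a single level with $K=0$ comes last. For $N=3$ this proves the $2+1$ pattern found in [6].

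For $N\le2$, every sector with $|K|<N/2$ has $|K|\le N/4$, so no slope condition is needed. Charge three is the first case in which the shape of the extra space matters.

On the plane, replacing $f(r)$ by $f(r/R)$ replaces $m_K$ by $m_K/R$. Each of the $N$ levels thus also crosses exactly once as the soliton grows at fixed coupling.

## IV. Hubble parameter and the number of light generations

On an inflating brane, $M\to\infty$ and $\inf(M/L)>0$. Equation (3.3) and part 1 of the theorem then show that the whole spectrum is discrete. All modes are normalizable, because the effective mass $mM(r)$ confines them. The levels described as a continuum in [6] belong to this discrete tower. What distinguishes the $N$ generations is that they alone can become massless.

The bounds become explicit for $\alpha=0$, the case used in [6] to follow the levels as functions of $\gamma$. The regular solution of the vacuum Einstein equations is the six dimensional version of Witten's bubble [16]:

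$$
M'=H\sqrt{1-M^{-3}},\qquad L=\frac{2}{3H}\sqrt{1-M^{-3}},\qquad L'=M^{-4}. \tag{4.1}
$$

Since $0<L'\le1$, the slope condition holds for every $H$ and every monotone profile. Since $L<2/(3H)$, the theorem gives

$$
m_K>\frac{3H}{4}\sqrt{N^2-4K^2}. \tag{4.2}
$$

This inequality does not involve the Skyrme parameters, and it has the same form in physical units. For $N=3$, the pair can reach zero only if $H<4m/(3\sqrt5)$. The third level can do so only if $H<4m/9$.

For faster inflation all the fermions are heavy. The sectors with $|K|>N/2$ always have $|w|\ge3H/4$, by part 1. In the remaining sectors, if $m<3H/4$, then

$$
W\ge\frac12-mL\ge\frac LM\Big(\frac{3H}{4}-m\Big).
$$

Integrating (3.10) over an eigenfunction, we conclude that every level satisfies

$$
|w|\ge\frac{3H}{4}-m . \tag{4.3}
$$

## V. Summary

We have determined the zero crossings of fermions on a baby-skyrmion brane of arbitrary charge. Under the slope condition there are exactly $N$ of them, one in each sector $|K|<N/2$. They are nondegenerate within each sector, directed downward and ordered by $|K|$. The range $|K|\le N/4$ is exactly the range in which the crossing is unique on every geometry of our class. The critical couplings obey explicit two-sided bounds, and at $\alpha=0$ they are bounded below by the Hubble scale.

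Monotonicity of the profile is a hypothesis, which we have not derived from the field equations. In particular, the theorem does not cover the solutions of [6] whose profile passes through $3\pi$. For strongly gravitating branes on which $M$ dips below one, (2.3) must be checked before part 3 is applied to $|K|>N/4$. The ordering concerns the critical couplings; we do not claim that the masses are ordered at every $m$. Backreaction, chirality and the gauge sector of [6] are not treated here.

## Appendix A: The components of the Riccati equation

We prove the inequalities for the solution with $S(t_1)=0$. Their non-strict forms pass to the limit $t_1\to-\infty$, and strictness then follows from the positive source terms below. We use that $S\ge0$ and $\dot f>0$, and that $c,s>0$ on the inner half.

The entries of $F$ are

$$
F_{11}=c(1-A^2-B^2)+2sB=\frac{1-c^2A^2-\xi^2}{c},\qquad F_{22}=F_{11}+cTD,\qquad F_{12}=\xi T, \tag{A1}
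$$

and (3.4) reads

$$
\dot A=\nu F_{11}-2aA,\qquad \dot C=\nu F_{22}-2bC,\qquad \dot B=\nu\xi T-NB. \tag{A2}
$$

**Proof of Lemma 1(a).** From (A2),

$$
\begin{aligned}
\dot B&=-(pT+N)B+qT,\\
\dot D&=-(pT+N)D+2KT,\\
\dot\xi&=-pT\xi+NcB+\dot f(c+sB),\\
\tfrac{d}{dt}(1-\det S)&=-(pT+2N)(1-\det S)+2N,\\
\tfrac{d}{dt}(cA)&=\nu(1-c^2A^2-\xi^2)-2acA-\dot fsA .
\end{aligned} \tag{A3}
$$

The first four equations, taken in order, are linear with nonnegative initial values and positive sources. The only exception is the source for $D$, which vanishes when $K=0$. The right side of the last equation is negative when $cA=1$, so $cA\le1$. This proves (a).

**Proof of Lemma 1(b).** By (A1) and part (a), it suffices to prove $F_{11}\ge0$. Set

$$
\delta=4K-N=N-4a,\qquad G=\nu\xi T-\delta B .
$$

Differentiating (A1) gives

$$
\dot F_{11}=2\xi\dot B-2cA\dot A+\dot f\,\frac{2B-sF_{11}}{c}.
$$

Insert $\dot B=G-4aB$ and $cA^2=c+B(s+\xi)-F_{11}$. The result is

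$$
\dot F_{11}=-\Big(2pA+4a+\frac{s\dot f}{c}\Big)F_{11}+2\xi G+4ac(1+B^2)+\frac{2\dot fB}{c}. \tag{A4}
$$

Initially $F_{11}=c>0$. If $K\le N/4$, then $\delta\le0$ and $G\ge0$, so $F_{11}\ge0$ throughout.

For $K>N/4$, split $G$ as

$$
G=I+\nu\Gamma,\qquad I=qD-\delta B,\qquad \Gamma=\xi T-sD=2sC-cBT .
$$

Both $I$ and $\Gamma$ vanish initially. From (A3) and $2K-\delta=2a$,

$$
\dot I=-(pT+N)I+(\dot q+2aq)D+4aqC. \tag{A5}
$$

Condition (2.3) says that $\dot q\ge-q$, and the allowed grandspins have $2a\ge1$. Hence $I\ge0$.

For $\Gamma$ we start from

$$
\dot\Gamma=(s+\xi)\dot C-cB\dot A-cT\dot B+\dot f(2cC+sBT).
$$

After substituting (A2), the terms proportional to $\nu$ are $\nu\,[2\xi F_{11}+cT(\xi D-\Gamma)]$. The remaining terms without $\dot f$ are $-2b\Gamma+cB(2aT-2KD)$. Using $\nu\xi T=I+\nu\Gamma+\delta B$, we obtain

$$
\dot\Gamma=-2(pC+b)\Gamma+2\nu\xi F_{11}+cDI+4acBC+\dot f(2cC+sBT). \tag{A6}
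$$

Equations (A4) and (A6) form a linear system for $(F_{11},\Gamma)$. Both off-diagonal coefficients equal $2\nu\xi\ge0$, and the sources and initial values are nonnegative. Such a system preserves nonnegativity [14]. Thus $F_{11}\ge0$, which proves (b). ∎

## Appendix B: The extremal backgrounds

The warp factor $M$ does not enter the zero mode problem, and a positive function $L(t)$ defines a surface through $dr=L\,dt$. Solutions of (3.2) depend continuously on $p$ and $q$ in $L^1$ on compact intervals. We may therefore use piecewise constant $L$ and $f$, allowing $L=0$, and smooth them afterwards so that (B1) holds. Strict inequalities for $\lambda$ survive this smoothing. The backgrounds below are not claimed to solve the field equations.

**Three crossings.** Let $N/4<K<N/2$, so that $0<4a<N$. We use two building blocks.

- A *neck* is an interval of length $\ell$ in $t$ on which $L=0$. It maps $S$ to $e^{-\Delta\ell}Se^{-\Delta\ell}$.
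- A *bulge* of strength $k$ is a short interval at constant $f$ with $\int L\,dt=k$. As its width tends to zero, it evolves $S$ by $dS/d\sigma=F$ for a time $mk$.

In a bulge, the matrix $E=s\tau_1-cS$ satisfies $dE/d\sigma=E^2-1$, and initially $E\le s<1$. So $E\to-1$ as $k\to\infty$. A strong bulge thus produces $S=(1+s\tau_1)/c$, independently of $m$.

Begin with a smooth cap, followed by a strong bulge at an angle $f_1<\pi/2$ and a neck of length $\ell_1$. With $x=e^{-\ell_1}$, we then have $A=x^{2a}/c$ and $B=x^Ns/c$. By (A1),

$$
cF_{11}=1-x^{4a}-s^2(1-x^N)^2 .
$$

At $s=1$ this equals $-x^{4a}+2x^N-x^{2N}$, which is negative for small $x$ because $4a<N$. Fix such an $x$, and take $f_1$ close enough to $\pi/2$ that $F_{11}<0$.

Next add a weak bulge at $f_1$. After it, $A$ is smaller at $m=2$ than at $m=1$. Choose $\kappa$ with $A|_{m=2}<\kappa<A|_{m=1}$.

Finally add a neck of length $\ell_2$, along which $f$ rises to $\pi-f_2$, where $\cos f_2=\kappa e^{-2a\ell_2}$. Follow it by a strong bulge at that angle and a cylindrical end on which $f\to\pi$. Since $b>a$, we find $\lambda\to A/\kappa$ as $\ell_2\to\infty$.

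For sufficiently large finite choices of $\ell_2$ and of the strong bulges, we therefore have

$$
\lambda(1,K)>1>\lambda(2,K).
$$

The proof of part 2 gives $\lambda<1$ for small $m$ and $\lambda>1$ for large $m$. So $\lambda=1$ at three or more couplings.

**Optimality of the lower bound.** Take a cigar with $0\le L'\le1$ on which $L$ reaches a constant value $L_0$ before $r_0$. At $r_0$, insert a cylinder of length $\ell$ in $t$ with $f=\pi/2$. There $p=0$, so $S$ is replaced by $e^{-W\ell}Se^{-W\ell}$.

If $mL_0>\sqrt{ab}$, then $W$ has a negative eigenvalue, and $\lambda\to\infty$ as $\ell\to\infty$. A small tilt of the profile restores $f'>0$. Hence $m_K$ can be brought arbitrarily close to $\sqrt{ab}/L_0=m_-(K)$. For $N=3$, the ratio $m_0/m_1$ tends to $3/\sqrt5$ in this limit. ∎
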